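# A triangle certificate for planted bipartite subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Louis and Paul showed that a semidefinite program exactly recovers an arbitrary regular bipartite graph on $k=\Omega_p(\sqrt{n\log n})$ vertices planted in a semi-random graph. We give a short proof under weaker hypotheses. It expands one sum of squares, whose coefficients count triangles, and applies a scalar tail bound twice.

Their theorem also allows a monotone adversary. With that adversary, the statement as printed is false in part of its range, because the planted set cannot be identified. We locate the threshold and use the same sum of squares to prove recovery below it. Finally, one application of the matrix Chernoff bound removes the factor $\sqrt{\log n}$.

## 1. Introduction

Throughout, $J$ is an all-ones matrix of the appropriate shape, $\|\cdot\|$ is the Euclidean or operator norm, and $\langle M,X\rangle=\operatorname{tr}(M^{\top}X)$.

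### 1.1 The model and the original theorem

Partition a set $V$ of $n$ vertices into $S$ and $T$, with $|S|=k<n$, and fix $\tau\ge 0$. A graph $G$, with adjacency matrix $A$, is built as follows.

1. On $S$, put an arbitrary connected $d$-regular bipartite graph $H$, with sides $S_1,S_2$.
2. Make each pair in $S\times T$ an edge independently with probability $p$. These edges form the *cut*.
3. On $T$, put an arbitrary *base graph* whose adjacency matrix $A_0$ satisfies
$$A_0-pJ\succ-\tau I. \tag{1}$$
4. Let a monotone adversary add any edges inside $T$.

The choices in steps 3 and 4 may depend on the cut. We call steps 1–3 the **spectral model** and steps 1–4 the **monotone model**.

The main theorem of Kumar, Louis and Paul [KLP22, Theorem 4, stated formally in §2] assumes
$$
\begin{gathered}
d=\gamma pk,\qquad \gamma\ge\tfrac23,\qquad 0<\alpha\le\tfrac16,\qquad \tau=\frac{1-2\alpha}{1+2\alpha}\,d,\\
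k\ge\frac{512\sqrt{n\log n}}{\alpha p^{7/2}},\qquad p\ge5\Big(\frac{\log k}{\gamma^4k}\Big)^{1/6}.
\end{gathered}\tag{2}
$$
It asserts that a deterministic polynomial-time algorithm recovers $S$ with high probability in the monotone model.

The bulk of their proof (§§2.1–2.2) shows that a semidefinite program is integral in the spectral model. Their §2.3 then argues that step 4 does not change its solution.

### 1.2 A necessary correction

The argument in their §2.3 fails. Each new edge adds a nonpositive term to the objective being minimized, so the adversary can lower the optimum. In part of the range (2), no other algorithm works either.

**Proposition 1.** *Let $n=2k$ and $r=\lceil pk/2\rceil$, and suppose $d\ge r$ and $\tau>r$. Whatever $H$ is, no algorithm recovers $S$ with probability greater than $1/2$ on every instance of the monotone model.*

*Proof.* Consider a copy $H'$ of $H$ on $T$. It is a disjoint union of $d$ perfect matchings. Take $r$ of them as the base graph. The matrix $A_0-pJ$ has eigenvalue $r-pk\ge-r$ on the all-ones vector, and its other eigenvalues are eigenvalues of $A_0$, hence at least $-r$. So (1) holds.

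Let the adversary complete the base graph to $H'$. Now $G$ consists of two copies of $H$ joined by a random cut. The same distribution arises when $T$ is the planted set. An algorithm cannot output each of $S$ and $T$ with probability greater than $1/2$. ∎

For a concrete example, take $n=2k$, $H=K_{k/2,k/2}$, $p=1/8$ and $\alpha=1/6$. Then $\gamma=4$, $\tau=k/4$ and $pk/2=k/16$. Both (2) and the hypotheses of Proposition 1 hold for all large even $k$.

So the printed statement cannot be proved. The two natural repairs are to drop step 4, or to keep it and require $\tau$ to be below $pk/2$. We prove both.

### 1.3 Results

We use the feasible region of [KLP22], scaled by $k$:
$$\mathcal F=\{X\succeq0:\ \operatorname{tr}X=k,\quad X_{ii}\le1\ \ (i\in V),\quad X_{ij}\le0\ \ (ij\in E(G))\}.$$

**Algorithms.** Given $G$ and $k$, algorithm **Min** minimizes $\langle A,X\rangle$ over $\mathcal F$, and algorithm **Max** maximizes $\langle J,X\rangle$ over $\mathcal F$. Each finds a feasible $X$ within additive error $1/4$ of the optimum and outputs $\{i:X_{ii}>1/2\}$.

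Min solves the program of [KLP22]. Both algorithms run in deterministic polynomial time (Section 4). Write $\sigma=\mathbf 1_{S_1}-\mathbf 1_{S_2}$.

**Theorem 2.** *Let $d\ge2pk/3$ and $g=10p^{-2}\sqrt{n\ln n}$. With probability $1-O(n^{-5})$ over the cut, the following hold for every permitted graph on $T$.*

* *(a) In the spectral model, if $\tau\le d-g$, then Min outputs $S$. Moreover, $\sigma\sigma^\top$ is the unique minimizer.*
* *(b) In the monotone model, if $\tau\le pk/2-g$, then Max outputs $S$.*

**Theorem 3.** *Theorem 2 also holds with $g=C\,(n/k+p^{-1}\ln n)$, for an absolute constant $C$.*

In the parameters of [KLP22], these results give the following.

**Corollary 4.**

* *(i) In the spectral model, the theorem of [KLP22] holds throughout (2). The second line of (2) can be replaced by either one of the conditions*
$$k\ge\frac{5\sqrt{n\ln n}}{\alpha p^3},\qquad\qquad k\ge C\max\Big\{\sqrt{\frac n{\alpha p}},\ \frac{\ln n}{\alpha p^2}\Big\}.$$
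* *(ii) In the monotone model, fix $\alpha$ and $\gamma$, and put $\rho=2\gamma\frac{1-2\alpha}{1+2\alpha}$. The theorem is true if $\rho<1$ and false if $\rho>1$.*
* *(iii) If the base graph is $G(n-k,p)$, the theorem holds throughout (2), even with the monotone adversary.*

*Proof.* (i) We have $d-\tau=\frac{4\alpha}{1+2\alpha}d\ge3\alpha d\ge2\alpha pk$. Apply part (a) of Theorem 2 or of Theorem 3.

(ii) Here $\tau=\rho\, pk/2$. Under (2), $n/k+p^{-1}\ln n=O(pk/\ln n)$, so Theorem 3(b) applies for large $n$ when $\rho<1$. When $\rho>1$, apply Proposition 1 with $H=K_{k/2,k/2}$, $p=1/(2\gamma)$ and $k$ large.

(iii) With high probability, (1) holds with $\tau=O(\sqrt n)$ [Ver18, Corollary 4.4.8]. Apply Theorem 2(b). ∎

We make no claim about the boundary value $\rho=1$ in the monotone model.

### 1.4 Earlier work and what is new

The proof in [KLP22] builds a dual solution adapted to every eigenvector of $H$ whose eigenvalue is near $-d$. It uses threshold rank, spectral embeddings, entrywise eigenvector bounds, Farkas' lemma, the matrix Bernstein inequality and a norm bound for random matrices. That paper leaves recovery at $k=\Omega_p(\sqrt n)$ open.

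Three later papers are closely related.

* Louis and Paul [LP26] recover planted regular bipartite graphs without semidefinite programming. We have not been able to consult the text of that paper, so we do not compare with it in detail. In particular, we claim no priority for the scale $\sqrt n$ when the base graph is random.
* Louis and Vora [LV26] extend the greedy method of [BBKS24, GW25] to arbitrary, roughly balanced planted bipartite graphs with $k=\Omega(\sqrt{n\log n})$. They allow any graph on $T$. This includes the example in Proposition 1, so in their model $S$ cannot in general be singled out.
* Louis, Paul and Raghavendra [LPR25] recover most vertices of a planted $r$-colorable graph when $k\ge cr\sqrt{n/p}$. In their model the cut is adversarial and the base graph is random.

Our main contribution is the explicit certificate in Section 2. The whole proof of Theorem 2 is in Sections 2–4. It uses none of the tools of [KLP22] listed above, and no duality theory. The only result it imports is the polynomial-time solvability of semidefinite programs. The correction, the threshold $pk/2$ and Theorem 3 also go beyond [KLP22].

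Several ingredients are classical. Max is a variant of the theta function [Lov79, Sze94], whose use against monotone adversaries is due to [FK00, FK01]. When $T$ is empty, the two parts of Lemma 5 below reduce to the signless Laplacian inequality and Hoffman's ratio bound. The observation that an outside vertex forms many triangles with $H$ was used for a clean-up step in [GLR19] and [KLP22, §3]. Here those triangles form the certificate itself.

## 2. The certificate

Let $m=kd/2$ be the number of edges of $H$. For $e=uv\in E(H)$ and $j\in T$, set $Z_{ej}=1$ if $uvj$ is a triangle of $G$, and $Z_{ej}=0$ otherwise. Define
$$z_j=\sum_eZ_{ej},\qquad P_{ej}=\frac{Z_{ej}}{z_j},\qquad q_{uj}=\sum_{e\ni u}P_{ej}\quad(u\in S).$$
Column $j$ of $P$ is the uniform distribution on the edges of $H$ inside the neighborhood of $j$. Note that $q_{uj}=0$ unless $uj$ is a cut edge.

Call the cut **$\eta$-good** if every $z_j$ is positive and
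$$\sqrt{pm}\;q_{uj}\ge1\quad\text{for every cut edge }uj,\tag{G1}$$
$$pm\,P^\top P\preceq pJ+\eta I.\tag{G2}$$

**Lemma 5.** *Suppose the cut is $\eta$-good. Let $X\in\mathcal F$ and $\mu=\sum_{j\in T}X_{jj}$.*

* *(a) In the spectral model, $\ \langle A,X\rangle\ge-dk+(d-\tau-\eta)\mu$.*
* *(b) In the monotone model, $\ p\langle J,X\rangle\le pk^2/2-(pk/2-\tau-\eta)\mu$.*

*Proof.* Write $X_{ij}=\langle x_i,x_j\rangle$, and let $X_T$ be the $T\times T$ block of $X$. For a parameter $c>0$ and each $e=uv\in E(H)$, put
$$y_e=x_u+x_v+c\sum_{j\in T}P_{ej}x_j.$$
Expanding the squares gives
$$\sum_e\|y_e\|^2=d(k-\mu)+2\!\!\sum_{uv\in E(H)}\!\!X_{uv}+2\!\!\sum_{uj\in\text{cut}}\!\!c\,q_{uj}X_{uj}+c^2\langle P^\top P,X_T\rangle.\tag{3}$$
By (G2) and (1), $pm\,P^\top P\preceq A_0+(\tau+\eta)I$. Since $X_T\succeq0$,
$$pm\,\langle P^\top P,X_T\rangle\le\langle A_0,X_T\rangle+(\tau+\eta)\mu.\tag{4}$$

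(a) Take $c=\sqrt{pm}$. On cut edges $X_{uj}\le0$, so (G1) gives $c\,q_{uj}X_{uj}\le X_{uj}$. The edges of $G$ are those of $H$, the cut and the base graph. Hence (3) and (4) give
$$0\le\sum_e\|y_e\|^2\le d(k-\mu)+\langle A,X\rangle+(\tau+\eta)\mu.$$

(b) Take $c=d$. Since $H$ is $d$-regular and each column of $P$ sums to $1$, we have $\sum_ey_e=d\sum_{i\in V}x_i$. The two edge sums in (3) are nonpositive. So is $\langle A_0,X_T\rangle$, because every base edge is an edge of $G$. By Cauchy–Schwarz, (3) and (4),
$$\frac{d^2}{m}\langle J,X\rangle=\frac1m\Big\|\sum_ey_e\Big\|^2\le\sum_e\|y_e\|^2\le d(k-\mu)+\frac{d^2}{pm}(\tau+\eta)\mu.$$
Multiply by $pm/d^2$ and use $m/d=k/2$. ∎

The spectrum of $H$ plays no role here. The triangles let us absorb each cut edge into the squares $\|x_u+x_v\|^2$, however many eigenvalues of $H$ lie near $-d$.

## 3. A random cut is good

We use one standard tail bound. Let $\xi_i$ be independent, with $|\xi_i|\le1$ and $\sum_i\mathbb E\xi_i^2\le\nu$. Then
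$$\Pr\Big[\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|\ge s\Big]\le2\exp\Big(-\frac{s^2}{4\nu}\Big)\qquad(0\le s\le2\nu).\tag{5}$$
Indeed, $\exp(x)\le1+x+x^2$ on $[-1,1]$, so $\mathbb E\exp(\lambda(\xi_i-\mathbb E\xi_i))\le\exp(\lambda^2\mathbb E\xi_i^2)$ for $|\lambda|\le1$. Now apply Markov's inequality with $\lambda=\pm s/(2\nu)$.

**Lemma 6.** *Suppose $d\ge2pk/3$ and $d\ge10p^{-2}\sqrt{n\ln n}$. With probability $1-O(n^{-5})$, the cut is $\eta$-good for $\eta=9p^{-2}\sqrt{n\ln n}$.*

*Proof.* **Step 1: triangle counts.** For $u\in S$ and $j\in T$, let $t_{uj}$ be the number of $H$-neighbors of $u$ that are adjacent to $j$. It has distribution $\mathrm{Bin}(d,p)$. By (5),
$$0.96\,pd\le t_{uj}\le1.04\,pd\qquad\text{for all }u\in S,\ j\in T,\tag{6}$$
except with probability at most $2n^2\exp(-pd/2500)=O(n^{-5})$.

Let $N_j$ be the set of neighbors of $j$ in $S$. Double counting gives $d|N_j|=\sum_{u\in S}t_{uj}$ and $2z_j=\sum_{u\in N_j}t_{uj}$. So (6) implies
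$$0.96^2\,p^2m\le z_j\le1.04^2\,p^2m.\tag{7}$$
For a cut edge $uj$ we have $q_{uj}=t_{uj}/z_j$, and therefore
$$\sqrt{pm}\;q_{uj}\ge\frac{0.96}{1.04^2}\sqrt{\frac{2d}{pk}}\ge\frac{0.96}{1.04^2}\sqrt{\frac43}>1.$$
This proves (G1).

**Step 2: centering.** Put $W=Z-p^2J$. Its columns are independent and have mean zero. Let $\Pi=I-J/m$ be the projection of $\mathbb R^{E(H)}$ orthogonal to the all-ones vector. The columns of $P$ sum to $1$, and $\Pi Z=\Pi W$. Thus
$$P^\top P=\frac1mJ+(\Pi P)^\top(\Pi P),\qquad \Pi P=\Pi W\operatorname{diag}(1/z_j).$$
When (7) holds, $\|\Pi P\|\le\|W\|/(0.96^2p^2m)$. Since $0.96^{-4}<1.2$, condition (G2) then holds for every
$$\eta\ge\frac{1.2\,\|W\|^2}{p^3m}.\tag{8}$$

**Step 3: row sums.** Let $M=WW^\top$. Each entry $M_{ef}=\sum_jW_{ej}W_{fj}$ is a sum of at most $n$ independent terms in $[-1,1]$. Each term has second moment at most $\mathbb EW_{ej}^2\le p^2$.

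Apply (5) with $\nu=np^2$ and $s=6p\sqrt{n\ln n}$. This is allowed because $np^2\ge dp^2\ge10\sqrt{n\ln n}$. Except with probability $2m^2n^{-9}\le n^{-5}$, every entry of $M$ is within $s$ of its mean.

If $e$ and $f$ share no vertex, then $\mathbb EM_{ef}=0$ by independence. Fewer than $2d$ edges $f$ meet $e$, counting $e$ itself, and for these $|\mathbb EM_{ef}|\le np^2$ by Cauchy–Schwarz. The norm of a symmetric matrix is at most its largest absolute row sum, so
$$\|W\|^2=\|M\|\le2dnp^2+6mp\sqrt{n\ln n}\le7mp\sqrt{n\ln n}.$$
The last inequality uses $2d=4m/k$ and $k\ge d\ge10\sqrt{n\ln n}$. Since $1.2\cdot7<9$, the lemma follows from (8). ∎

## 4. Proof of Theorem 2

In both parts the hypotheses give $d\ge g$, so Lemma 6 applies. Fix an $\eta$-good cut, and note that $g-\eta\ge1$. Goodness depends only on $H$ and the cut, so what follows holds for every permitted graph on $T$.

**Recovery.** The set $\mathcal F$ contains two planted solutions:

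* $\sigma\sigma^\top$, for which $\langle A,X\rangle=-dk$;
* $\mathbf 1_{S_1}\mathbf 1_{S_1}^\top+\mathbf 1_{S_2}\mathbf 1_{S_2}^\top$, for which $\langle J,X\rangle=k^2/2$.

In part (a) we have $d-\tau-\eta\ge1$, and in part (b) we have $pk/2-\tau-\eta\ge1$. In either case, Lemma 5 shows that a feasible $X$ within $1/4$ of the optimum has $\mu\le1/4$. Since $\operatorname{tr}X=k$,
$$\sum_{j\in T}X_{jj}=\sum_{u\in S}(1-X_{uu})=\mu\le\tfrac14.$$
All the summands are nonnegative. Hence $X_{jj}\le1/4$ on $T$ and $X_{uu}\ge3/4$ on $S$, and the output is $S$.

**Uniqueness in (a).** By Lemma 5(a), an exact minimizer has value $-dk$ and $\mu=0$. So $x_j=0$ for all $j\in T$, and
$$\sum_{uv\in E(H)}\|x_u+x_v\|^2=dk+\langle A,X\rangle=0.$$
Since $H$ is connected and $\operatorname{tr}X=k$, this forces $X=\sigma\sigma^\top$.

**Running time.** We use the following standard fact [GLS88; dKV16, Theorem 1.1]. Suppose the feasible region of a rational semidefinite program contains a given ball in its affine hull and lies in another given ball. Then a feasible point within $\varepsilon$ of the optimum can be found deterministically, in time polynomial in the bit size of these data and $\log(1/\varepsilon)$.

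Within the hyperplane $\operatorname{tr}X=k$, the set $\mathcal F$ contains the Frobenius ball of radius $n^{-2}$ about $\frac kn\big(I-\frac{A}{2n}\big)$. It lies in the ball of radius $2n$ about the same point. So both algorithms run in polynomial time. ∎

## 5. Removing the logarithm: proof of Theorem 3

This section is not needed for Theorem 2. We replace Step 3 of Lemma 6 by the matrix Chernoff bound, in the following form [Tro12, Theorem 1.1]. If $M_j$ are independent positive semidefinite $m\times m$ matrices with $\|M_j\|\le R$, and $s\ge6\|\sum_j\mathbb EM_j\|$, then
$$\Pr\Big[\Big\|\sum_jM_j\Big\|\ge s\Big]\le m\,2^{-s/R}.$$

Take $C=20000$. Then $pd\ge pg\ge20000\ln n$, so Steps 1 and 2 of Lemma 6 hold unchanged.

Let $w_j$ be column $j$ of $W$. The $(e,f)$ entry of $\mathbb Ew_jw_j^\top$ is $p^2-p^4$ if $e=f$, is $p^3-p^4$ if $e$ and $f$ share exactly one vertex, and is $0$ otherwise. Taking row sums,
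$$\|\mathbb Ew_jw_j^\top\|\le p^2+2dp^3\le3dp^3.$$

Put $R=3p^2m$. Let $M_j=w_jw_j^\top$ if $\|w_j\|^2\le R$, and $M_j=0$ otherwise. These matrices are independent, and $\|\sum_j\mathbb EM_j\|\le3ndp^3$. When (7) holds, $\|w_j\|^2\le z_j+p^4m\le R$ for every $j$, so $\sum_jM_j=WW^\top$.

Apply the bound with $s=18ndp^3+11R\ln n$, for which $m2^{-s/R}\le n^{-5}$. With probability $1-O(n^{-5})$,
$$\|W\|^2\le s=p^3m\Big(\frac{36n}{k}+\frac{33\ln n}{p}\Big).$$
By (8), the cut is $\eta$-good for $\eta=44\,(n/k+p^{-1}\ln n)$. Again $g-\eta\ge1$, and the rest of Section 4 applies unchanged. ∎
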